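\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\veps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Ima}{Im}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Decay and Analyticity by Approximation]{Jost Functions and Exponential
Decay for Jacobi Matrices: A Proof by Polynomial Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Damanik--Simon characterization of
exponentially decaying Jacobi parameters. The inverse half, bound states
included, is reduced to the finite range case by truncating one Taylor series.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

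Only a few classes of Jacobi matrices can be described exactly in terms of their
spectral measures. Killip--Simon \cite{KS} found such a description for
Hilbert--Schmidt perturbations of the free matrix, and Damanik--Simon \cite{DS}
found one for perturbations with a prescribed rate of exponential decay. The
purpose of this paper is to give an elementary proof of the second result.

Let $\gamma$ be a finite positive measure on $\bbR$ with compact, infinite
support. Its orthonormal polynomials satisfy
\begin{equation}\label{rec}
xp_n(x)=a_{n+1}p_{n+1}(x)+b_{n+1}p_n(x)+a_np_{n-1}(x),\qquad p_{-1}=0.
\end{equation}
The Jacobi parameters $a_n>0$ and $b_n\in\bbR$, $n\ge1$, do not change if $\gamma$
is multiplied by a constant. They form the symmetric tridiagonal matrix $J$ with
diagonal $b_1,b_2,\dots$ and off-diagonal $a_1,a_2,\dots$. If $\gamma(\bbR)=1$,
then $\gamma$ is the spectral measure of $J$ for the vector $\delta_1$, and each
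of $J$ and $\gamma$ determines the other. We say $J$ has \emph{finite range} if
$a_n=1$ and $b_n=0$ for all large $n$.

The prototype for the result is a theorem of Nevai--Totik \cite{NT} on the unit
circle, which reads off the decay rate of the recursion coefficients from the
radius of analyticity of the reciprocal of the Szeg\H{o} function. On the line,
the Jost function takes over this role, and point masses have to be allowed.

For $1<R\le\infty$, let $\bbD_R=\{z\mid\abs{z}<R\}$, and let $\bbD$ be the unit
disk. Denote by $\calU_R$ the set of functions $u$, analytic in $\bbD_R$ and real
on the real axis, such that $u(0)>0$ and all zeros of $u$ in $\overline{\bbD}$ are
real and simple. Zeros at $\pm1$ are permitted. Let $z_1,\dots,z_N$, $N\ge0$, be
the zeros in the open disk $\bbD$, and put $E_j=z_j+z_j^{-1}$. Given weights
$w_j>0$, define a finite measure $\gamma_{u,w}$ by
\begin{equation}\label{meas}
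\int q\,d\gamma_{u,w}=\frac{2}{\pi}\int_0^\pi q(2\cos\theta)\,
\frac{\sin^2\theta}{\abs{u(e^{i\theta})}^2}\,d\theta+\sum_{j=1}^N w_j\,q(E_j).
\end{equation}
When this is the spectral measure of $J$, one calls $u$ the \emph{Jost function}
of $J$ and $L=u/u(0)$ its \emph{perturbation determinant}.

The measure determines $u$. Indeed, if $u$ and $\tilde u$ give the same measure,
then $u/\tilde u$ is analytic and zero-free near $\overline{\bbD}$, unimodular on
$\partial\bbD$, and positive at $0$, so it equals $1$.

\smallskip
\noindent{\bf Definition.} Let $u\in\calU_R$ and $\abs{z_j}>R^{-1}$. The weight
$w_j$ is \emph{canonical} if
\begin{equation}\label{can}
w_j\,z_j\,u'(z_j)\,u(1/z_j)=(z_j-z_j^{-1})^2.
\end{equation}

\smallskip
We will prove the following two theorems, in which $J$ is a bounded Jacobi matrix
and $\gamma$ is its spectral measure.

\begin{theorem}[Damanik--Simon \cite{DS}]\label{T1}
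$J$ has finite range if and only if $\gamma=\gamma_{u,w}$, where
$u\in\calU_\infty$ is a polynomial and all weights are canonical.

A polynomial $L\in\calU_\infty$ with $L(0)=1$ is the perturbation determinant of
at most one finite range $J$. Such a $J$ exists if and only if
$z_jL'(z_j)L(1/z_j)>0$ for every zero $z_j$ of $L$ in $\bbD$.
\end{theorem}

\begin{theorem}[Damanik--Simon \cite{DS}]\label{T2}
Let $1<R\le\infty$. Then
\begin{equation}\label{decay}
\limsup_{n\to\infty}\,(\abs{a_n-1}+\abs{b_n})^{1/2n}\le R^{-1}
\end{equation}
if and only if $\gamma=\gamma_{u,w}$, where $u\in\calU_R$ and $w_j$ is canonical
whenever $\abs{z_j}>R^{-1}$.
\end{theorem}

{\it Remarks.} 1. These statements and their special cases $N=0$ are the four main
theorems of \cite{DS}. Since $\gamma$ determines $u$, Theorem~\ref{T2} includes
the assertion that a single noncanonical weight with $\abs{z_j}>R^{-1}$ makes
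\eqref{decay} fail.

2. In \cite{DS}, the definitions are phrased through
\begin{equation}\label{M}
M(z)=\int\frac{d\gamma(x)}{z+z^{-1}-x}.
\end{equation}
There, $\gamma$ has no singular part in $[-2,2]$, the zeros of $u$ in $\bbD$ mark
the point masses, and $\abs{u(e^{i\theta})}^2\Ima M(e^{i\theta})=\sin\theta$. By
Stieltjes inversion, this is \eqref{meas}. Canonical weights are defined there by
the residue of $M$ at $z_j$; expressing the residue through $w_j$ gives
\eqref{can}. Reality of $u$ and simplicity of its zeros in $\bbD$ are necessary
conditions, left tacit in the four statements of \cite{DS}.

3. Taking $R$ close to $1$ shows that every $\gamma_{u,w}$ has exponentially
decaying $a_n-1$ and $b_n$. When $\gamma_{u,w}$ has mass one, Appendix~\ref{App}
then identifies $u$ with the Jost function of scattering theory. For the expression
of $L$ as an operator determinant, which we do not use, see \cite[Section~2]{KS}.

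\smallskip
The substance of the theorems is the inverse (``if'') part of Theorem~\ref{T2}. We
obtain it from three facts. A polynomial Jost function of degree less than $2n-2$,
with canonical weights, has $a_n=1$ and $b_n=0$. Multiplying a measure by
$1+O(\veps)$ moves its Jacobi parameters by $O(\veps)$, uniformly in $n$. Finally,
for $1<r<R$, a function analytic in $\bbD_R$ is within $O(r^{-2n})$ on
$\overline{\bbD}$ of a polynomial of degree less than $2n-2$.

It remains to make the canonical weights of the polynomial close to the given
weights. We do this by prescribing its values at the points $1/z_j$. At a point
outside $\bbD_R$, any value can be prescribed without changing the rate of
approximation. At a point inside $\bbD_R$, we need the prescribed value to be
$u(1/z_j)$, and that is exactly \eqref{can}.

Section~\ref{s2} treats polynomial Jost functions, and Section~\ref{s3} carries out
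the approximation. The direct (``only if'') parts are proven in
Appendix~\ref{App} by the standard construction of the Jost solution; compare
\cite{GC,Teschl}. Beyond elementary complex analysis, we use only the spectral
theorem and Stieltjes inversion.

The proof in \cite{DS} removes the rows and columns of $J$ one at a time and
establishes a contraction estimate for the resulting Jost functions. It uses the
Killip--Simon theorem to know that $a_n\to1$ and $b_n\to0$, oscillation theory to
eliminate the bound states, and an analysis of the poles of $M$ outside $\bbD$ to
see that weights stay canonical. Kozhan \cite{Koz} extended this method to block
Jacobi matrices, and credits Zinchenko with observing that the oscillation step can
be avoided. If $u$ has no zeros in $\overline{\bbD}$, there is a quicker route
through a Szeg\H{o} mapping and the Nevai--Totik theorem; see \cite{DS} and
\cite[Section~3]{Sim}. Geronimo--Iliev \cite{GI}, building on Geronimo \cite{Ge},
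recover Theorem~\ref{T2} within a theory that uses Banach algebras and the
Szeg\H{o} mappings and also yields finer, weighted $\ell^1$ results. None of these
tools is needed here, and one argument covers all configurations of bound states
and zeros at $\pm1$.

Several of our ingredients are known. The residue calculation in Section~\ref{s2}
is that of Geronimo--Iliev \cite[Section~2]{GI}; without point masses, it goes back
to Bernstein and Szeg\H{o} \cite[Section~2.6]{Sz}. Comparing a weight with a nearby
Bernstein--Szeg\H{o} weight is the classical approach to asymptotics of orthogonal
polynomials \cite[Chapter~XII]{Sz}, and the tail of a Taylor series is also the
source of decay in \cite{NT}. Proposition~\ref{stab} is an estimate of a familiar
kind (compare Korous' theorem in \cite[Section~7.1]{Sz}), and we claim no novelty
for it. What appears to be new is the interpolation at the points $1/z_j$, and the
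observation that with it these elementary facts give all of Theorem~\ref{T2}.

\section{The Case of Polynomial Jost Functions}\label{s2}

In this section, we prove Theorem~\ref{T1} by writing down the orthogonal
polynomials. The measure in the next result need not have mass one.

\begin{proposition}\label{poly}
Let $u\in\calU_\infty$ be a polynomial, and let all the weights $w_j>0$ be
canonical. Then the Jacobi parameters of $\gamma_{u,w}$ obey $a_n=1$ and
$b_{n+1}=0$ whenever $2n>\deg u$.
\end{proposition}

\begin{proof}
For $m\ge0$ with $2m+1\ge\deg u$, define
\begin{equation}\label{Q}
Q_m(z+z^{-1})=\frac{z^{m+1}u(1/z)-z^{-m-1}u(z)}{z-z^{-1}}.
\end{equation}
The numerator is a Laurent polynomial with top term $u(0)z^{m+1}$, and it changes
sign under $z\mapsto1/z$. So $Q_m$ is a polynomial of degree $m$ with leading
coefficient $u(0)$.

Let $q$ be a polynomial of degree less than $m$. For $z=e^{i\theta}$, we have
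$\abs{u(z)}^2=u(z)u(1/z)$ and $\sin^2\theta=-\frac14(z-z^{-1})^2$. Hence the
absolutely continuous part of $\gamma_{u,w}$ contributes to
$\int qQ_m\,d\gamma_{u,w}$ the amount
\begin{multline*}
-\frac1{4\pi}\int_{-\pi}^{\pi}q(z+z^{-1})(z-z^{-1})
\biggl[\frac{z^{m+1}}{u(z)}-\frac{z^{-m-1}}{u(1/z)}\biggr]d\theta\\
=-\frac1{2\pi i}\oint_{\abs z=1}\frac{q(z+z^{-1})(z-z^{-1})z^m}{u(z)}\,dz,
\end{multline*}
where we replaced $\theta$ by $-\theta$ in the second term. The last numerator is
a polynomial in $z$ that vanishes at $\pm1$. So the only possible poles in
$\overline{\bbD}$ are the $z_j$, and the contribution equals
\[
-\sum_{j=1}^N q(E_j)\,\frac{(z_j-z_j^{-1})z_j^m}{u'(z_j)}.
\]
The point masses cancel this sum, since \eqref{Q} and \eqref{can} give
\[
w_jQ_m(E_j)=\frac{w_jz_j^{m+1}u(1/z_j)}{z_j-z_j^{-1}}
=\frac{(z_j-z_j^{-1})z_j^m}{u'(z_j)}.
\]
Thus $Q_m/u(0)$ is the monic orthogonal polynomial $P_m$.

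If $2n>\deg u$, this applies to $m=n-1,n,n+1$, and \eqref{Q} shows that
$xP_n=P_{n+1}+P_{n-1}$. Now compare with the monic form of \eqref{rec}, which is
$xP_n=P_{n+1}+b_{n+1}P_n+a_n^2P_{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
The first assertion follows from Proposition~\ref{poly} and from Theorem~\ref{TA}
with $R=\infty$. For the second, the Jost function must be $u=cL$ with $c>0$. The
equations \eqref{can} have positive solutions $w_j$ if and only if
$z_jL'(z_j)L(1/z_j)>0$ for all $j$. In that case the solutions are unique, and
$\gamma_{u,w}$ is $c^{-2}$ times a measure that depends only on $L$. Exactly one
$c$ gives it mass one.
\end{proof}

\section{The General Case}\label{s3}

To pass from polynomials to analytic functions, we need one estimate. What matters
is that its constant does not depend on $n$.

\begin{proposition}\label{stab}
Let $\mu$ be a finite positive measure with infinite support in $[-K,K]$, and let
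$d\nu=(1+\eta)\,d\mu$, where $\eta$ is a real function with
$\abs\eta\le\veps\le\frac12$. Then, for all $n\ge1$,
\[
\abs{a_n(\nu)-a_n(\mu)}\le10K\veps,\qquad\abs{b_n(\nu)-b_n(\mu)}\le10K\veps.
\]
\end{proposition}

\begin{proof}
Let $p_n$ and $q_n$ be the orthonormal polynomials of $\mu$ and $\nu$, and let
$\|\cdot\|$ be the norm of $L^2(\mu)$. From $\int q_n^2(1+\eta)\,d\mu=1$, we get
$1-\veps\le\|q_n\|^2\le1+2\veps\le2$. Write $q_n=tp_n+s$ with $t>0$ and $\deg s<n$.
Since $\int p_ns\,d\mu=0=\int q_ns\,d\nu$,
\[
\|s\|^2=\int q_ns\,d\mu=-\int q_ns\,\eta\,d\mu\le\sqrt2\,\veps\|s\|.
\]
So $\|s\|^2\le2\veps^2$, and $t^2=\|q_n\|^2-\|s\|^2$ gives
$\abs{t-1}\le\abs{t^2-1}\le2\veps$. Therefore $\|q_n-p_n\|\le3\veps$ for every
$n\ge0$, and
\[
\biggl|\int xq_kq_\ell\,d\nu-\int xp_kp_\ell\,d\mu\biggr|
\le K\bigl(\veps\|q_k\|\,\|q_\ell\|+3\veps\|q_\ell\|+3\veps\bigr)\le10K\veps.
\]
These integrals are the $a_n$'s if $(k,\ell)=(n-1,n)$ and the $b_n$'s if
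$k=\ell=n-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
The direct part is Theorem~\ref{TA}. Conversely, let $\gamma=\gamma_{u,w}$ with
$u\in\calU_R$ and $w_j$ canonical for $\abs{z_j}>R^{-1}$. For \emph{all}
$j=1,\dots,N$, set
\begin{equation}\label{cj}
c_j=\frac{(z_j-z_j^{-1})^2}{w_j\,z_j\,u'(z_j)}.
\end{equation}
The hypothesis on the weights says that $u(1/z_j)=c_j$ whenever $1/z_j\in\bbD_R$.

Take as nodes the zeros of $u$ in $\overline{\bbD}$ together with
$1/z_1,\dots,1/z_N$. These are distinct real numbers; say there are $k$ of them.
Let $B$ be the monic polynomial of degree $k$ that vanishes at the nodes. Let $A$ be
the real polynomial of degree less than $k$ that equals $c_j$ at $1/z_j$ and
vanishes at the other nodes. (If $k=0$, then $A=0$ and $B=1$.) Since $u=A$ at every
node in $\bbD_R$,
\[
u=A+Bg
\]
with $g$ analytic in $\bbD_R$ and real on the real axis. Let $g_m$ be the Taylor
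polynomial of $g$ at $0$ of order $m$, and define
\[
u_m=A+Bg_m,\qquad h_m=\frac{u_m}{u}=1+\frac Bu\,(g_m-g).
\]
Fix $1<r<R$. As $B/u$ is analytic near $\overline{\bbD}$, so is $h_m$, and the
Cauchy estimates for $g$ give
\begin{equation}\label{h}
\max_{\abs z\le1}\,\abs{h_m(z)-1}=O(r^{-m}).
\end{equation}

Hence, for large $m$, the polynomial $u_m$ lies in $\calU_\infty$ and has the same
zeros in $\overline{\bbD}$ as $u$. Moreover,
\[
u_m'(z_j)=h_m(z_j)\,u'(z_j),\qquad u_m(1/z_j)=c_j.
\]
By \eqref{cj}, the positive weights $w_j/h_m(z_j)$ are therefore all canonical for
$u_m$. Let $\gamma_m$ be the measure \eqref{meas} built from $u_m$ and these
weights. Its density with respect to $\gamma$ is $\abs{h_m(e^{i\theta})}^{-2}$ at
$2\cos\theta$ and $h_m(z_j)^{-1}$ at $E_j$. By \eqref{h}, this density is
$1+O(r^{-m})$ uniformly.

Given a large $n$, take $m=2n-k-3$. Then $\deg u_m\le m+k<2(n-1)$, so
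$a_n(\gamma_m)=1$ and $b_n(\gamma_m)=0$ by Proposition~\ref{poly}.
Proposition~\ref{stab}, with $\mu=\gamma$ and $\nu=\gamma_m$, now yields
\[
\abs{a_n-1}+\abs{b_n}=O(r^{-m})=O(r^{-2n}).
\]
Letting $r\uparrow R$ proves \eqref{decay}.
\end{proof}

\appendix
\section{The Jost Solution}\label{App}

This appendix supplies the direct parts of both theorems. The method is standard,
and nothing from Sections~\ref{s2} and~\ref{s3} is used.

\begin{theorem}\label{TA}
Suppose \eqref{decay} holds, where $1<R\le\infty$. Then $\gamma=\gamma_{u,w}$ for
some $u\in\calU_R$, and $w_j$ is canonical whenever $\abs{z_j}>R^{-1}$. If $J$ has
finite range, then $u$ is a polynomial.
\end{theorem}

\begin{proof}
{\it Construction of $u$.} Put $s_k=1+z^2+\dots+z^{2k-2}$, and consider the
Volterra equation
\begin{equation}\label{volt}
F_n=1+\sum_{m>n}s_{m-n}\bigl[(1-a_m^2)z^2F_{m+1}-b_mzF_m\bigr],\qquad n\ge0.
\end{equation}
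Let $\abs z\le r$ with $1<r<R$. The moduli of the coefficients of $F_{m+1}$ and
$F_m$ in the $m$th summand add up to at most
$\kappa_m=mr^{2m}(\abs{1-a_m^2}+\abs{b_m})$, and $\sum\kappa_m<\infty$ by
\eqref{decay}. By induction, the $\ell$th term of the series obtained by iterating
\eqref{volt} is bounded by
\[
\sum_{n<m_1<\dots<m_\ell}\kappa_{m_1}\cdots\kappa_{m_\ell}
\le\frac1{\ell!}\biggl(\,\sum_{m>n}\kappa_m\biggr)^{\ell}.
\]
So the series converges to a solution of \eqref{volt}. Each $F_n$ is analytic in
$\bbD_R$ and real on the real axis, $F_n(0)=1$, and $F_n\to1$ as $n\to\infty$.

Since $s_{k+1}-s_k=z^{2k}$, equation \eqref{volt} shows that
$(F_{n-1}-F_n)-z^2(F_n-F_{n+1})$ equals the bracket with $m=n$. That is,
\begin{equation}\label{Frec}
F_{n-1}=(1-b_nz+z^2)F_n-a_n^2z^2F_{n+1},\qquad n\ge1.
\end{equation}
If $J$ has finite range, then $F_n=1$ for large $n$, so $F_0$ is a polynomial by
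\eqref{Frec}.

Set $a_0=1$ and $\phi_n=z^nF_n/\prod_{k\ge n}a_k$. For $z\neq0$ and $E=z+z^{-1}$,
we have $z^{-n}\phi_n\to1$, and \eqref{Frec} becomes
\begin{equation}\label{jost}
a_n\phi_{n+1}+b_n\phi_n+a_{n-1}\phi_{n-1}=E\phi_n,\qquad n\ge1.
\end{equation}
Define $u=\phi_0$ and $v=\phi_1$, so that $u(0)>0$. For $R^{-1}<\abs z<R$, both
$\phi_n(z)$ and $\phi_n(1/z)$ solve \eqref{jost}, so
$a_n[\phi_{n+1}(z)\phi_n(1/z)-\phi_n(z)\phi_{n+1}(1/z)]$ does not depend on $n$.
Comparing $n=0$ with $n\to\infty$ gives
\begin{equation}\label{wr}
v(z)u(1/z)-u(z)v(1/z)=z-z^{-1}.
\end{equation}

\smallskip
{\it Zeros of $u$.} If $u(z)$ vanishes at a point of $\partial\bbD$, then by
reality, $u(1/z)$ vanishes there to the same order. By \eqref{wr}, the point is
$\pm1$ and the order is one.

For $0<\abs z<1$, the vector $\phi=(\phi_n)_{n\ge1}$ is a nonzero element of
$\ell^2$, and \eqref{jost} says that $(E-J)\phi=u(z)\delta_1$. If $u(z)=0$, then $E$
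is an eigenvalue of $J$, so $z$ is real. Also $v(z)\ne0$ at such a point, since
otherwise \eqref{jost} would force $\phi=0$. For nonreal $z\in\bbD$, we get
\[
M(z)=\langle\delta_1,(E-J)^{-1}\delta_1\rangle=\frac{v(z)}{u(z)}.
\]
Thus $M$ is meromorphic in $\bbD$, and its poles are the zeros $z_j$ of $u$, with
the same orders. They are simple because $\abs M\le1/\abs{\Ima E}$ by \eqref{M}.
Hence $u\in\calU_R$.

\smallskip
{\it The measure.} We apply Stieltjes inversion to $M=v/u$. Outside $[-2,2]$, it
shows that $\gamma$ consists of point masses at the $E_j$, with the nonzero weights
\begin{equation}\label{wj}
w_j=\lim_{z\to z_j}(E-E_j)M(z)=(1-z_j^{-2})\,\frac{v(z_j)}{u'(z_j)}.
\end{equation}
Next, $M$ extends continuously to $\partial\bbD\setminus\{\pm1\}$, where \eqref{wr}
gives $\Ima M(e^{i\theta})=\sin\theta/\abs{u(e^{i\theta})}^2$. So on $(-2,2)$,
$\gamma$ is absolutely continuous, with density
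$\sin\theta/(\pi\abs{u(e^{i\theta})}^2)$ at $x=2\cos\theta$, $0<\theta<\pi$.
Finally, there is no mass at $\pm2$: since $v/u$ has at most simple poles at $\pm1$,
\[
(E\mp2)M(z)=z^{-1}(z\mp1)^2M(z)\to0\qquad\text{as }z\to\pm1.
\]
This proves $\gamma=\gamma_{u,w}$.

If $\abs{z_j}>R^{-1}$, we may put $z=z_j$ in \eqref{wr} to get
$v(z_j)u(1/z_j)=z_j-z_j^{-1}$. Together with \eqref{wj}, this is \eqref{can}.
\end{proof}

\end{document}
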